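\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\title[A decomposition theorem in mixed characteristic]{A decomposition theorem for singular spaces with trivial canonical class in mixed characteristic}
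\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the singular Beauville--Bogomolov decomposition theorem from varieties in characteristic zero to families with arbitrary residue characteristics. After an alteration of the base, the decomposition of the generic fibre extends over all non-uniruled fibres, even if the cover is wildly ramified. It also extends over mildly singular uniruled fibres if its degree is invertible. In particular, liftable non-uniruled varieties with trivial canonical class decompose in every characteristic and every dimension, with no ordinarity assumption. For every prime $p$, we show that the decomposition can fail to extend when the fibre is uniruled and the cover is wild, even in a smooth family.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Beauville and Bogomolov (\cite{Bea83a}), a compact K\"ahler manifold with vanishing first Chern class is, up to a finite \'etale cover, a product of a torus, Calabi--Yau manifolds and irreducible symplectic manifolds. Greb, Kebekus and Peternell (\cite{GKP16}) identified the singular counterparts of these factors, which we recall in \ref{say:factors}. Druel (\cite[Theorem 1.2]{Dru18}) proved the resulting statement for projective klt varieties of dimension at most five. The bound on the dimension was then removed through the work of Greb, Guenancia and Kebekus and of H\"oring and Peternell.

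\begin{thm}[\cite{Dru18,GGK19,HP19}]\label{thm:BB}
Let $X$ be a projective klt variety with $K_X\equiv 0$ over an algebraically closed field of characteristic zero. Then there is a quasi-\'etale cover
$$f\colon A\times\prod_{i\in I}Y_i\times\prod_{j\in J}Z_j\longrightarrow X,$$
where $A$ is an abelian variety, the $Y_i$ are Calabi--Yau varieties and the $Z_j$ are irreducible symplectic varieties.
\end{thm}

We call such a cover a \emph{decomposition} of $X$. It can be chosen Galois (see \ref{say:factors}).

Theorem \ref{thm:BB} has since been extended to compact K\"ahler spaces (\cite{BGL22}) and to klt pairs (\cite{MW21}), and the non-abelian factors can be taken with simply connected smooth locus (\cite{FGSW26}). Less is known over bases other than a field of characteristic zero. The families studied in \cite{BGL22} are locally trivial. In positive characteristic, Patakfalvi and Zdanowicz (\cite{PZ19}) split off the abelian factor of a globally $F$-split, strongly $F$-regular variety with $K_X\equiv 0$, using covers which may be inseparable. They do not decompose the complementary factor.

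We prove a version of the whole of Theorem \ref{thm:BB} over a base with arbitrary residue characteristics.

\begin{thm}\label{thm:main}
Let $S$ be an integral excellent noetherian scheme whose function field $F$ has characteristic zero, and let $X\to S$ be a flat projective morphism with geometrically integral fibres. Suppose that $X_{\bar F}$ is klt with numerically trivial canonical class, and let $f$ be a Galois decomposition of $X_{\bar F}$, of degree $d$. Suppose that each point $s\in S$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] The geometric fibre $X_{\bar s}$ is not uniruled.
\item[(b)] The integer $d$ is invertible in $k(s)$, the fibre $X_{\bar s}$ is normal, and $X$ is log canonical over $s$.
\end{enumerate}
Then there exist an alteration $S'\to S$, an abelian scheme $\sA$ over $S'$, flat projective $S'$-schemes $\sY_i$ and $\sZ_j$, and a finite morphism
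$$\sA\times_{S'}\prod_{i\in I}\sY_i\times_{S'}\prod_{j\in J}\sZ_j\longrightarrow X\times_SS'$$
which extends $f$, factor by factor. Moreover, the following holds at every geometric point $t$ of $S'$.
\begin{enumerate}
\item The fibres of the $\sY_i$ and $\sZ_j$ are integral and smooth in codimension one, and their smooth loci have trivial canonical bundle.
\item Over the smooth locus of $X_t$, the induced finite morphism is a purely inseparable morphism followed by an \'etale cover. It is \'etale there if $d$ is invertible in $k(t)$.
\end{enumerate}
\end{thm}

\begin{rem}
Condition (a) involves neither the singularities of the fibre nor the characteristic. The last requirement in (b) is defined in \ref{say:lc}. It holds if $X_{\bar s}$ is smooth, klt in characteristic zero, or strongly $F$-regular. The case $S=\Spec\mathbb C$ is Theorem \ref{thm:BB}, which we use as an input.
\end{rem}

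In characteristic zero, a normal projective variety with $K_X\equiv0$ has canonical singularities exactly when it is not uniruled. So (a) is a characteristic-free form of the usual hypothesis. We say that a normal projective variety over an algebraically closed field $k$ of characteristic $p$ is \emph{liftable} if it is the special fibre of a flat projective $\mathbb Q$-Gorenstein scheme over a discrete valuation ring of characteristic zero with residue field $k$. The ring may be arbitrarily ramified.

\begin{cor}\label{cor:charp}
Let $X$ be a liftable normal projective variety with $K_X\equiv0$ over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item If $X$ is not uniruled, then there exist a quasi-\'etale cover $X'\to X$ and a finite purely inseparable morphism
$$A\times\prod_{i\in I}Y_i\times\prod_{j\in J}Z_j\longrightarrow X'.$$
Here $A$ is an abelian variety, and the $Y_i$ and $Z_j$ are normal non-uniruled projective varieties with trivial canonical class. They are normalizations of reductions of Calabi--Yau and irreducible symplectic varieties, respectively.
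\item Suppose that $X$ is smooth, possibly uniruled, and that the geometric generic fibre of a lift has a Galois decomposition of degree prime to $p$. Then a finite \'etale cover of $X$ is a product of an abelian variety and of smooth reductions of Calabi--Yau and irreducible symplectic varieties.
\end{enumerate}
\end{cor}

One would like to drop conditions (a) and (b) altogether, at least for smooth families. This is impossible in every residue characteristic.

\begin{thm}\label{thm:sharp}
For every prime $p$, there is a smooth projective scheme $X$ over a discrete valuation ring of mixed characteristic $(0,p)$, whose fibres have numerically trivial canonical class, such that the conclusion of Theorem \ref{thm:main} fails for every decomposition of the geometric generic fibre.

For $p\ge5$, one can choose $X$ of relative dimension $3p-5$ so that, after any finite base change, no decomposition extends to a finite morphism from a product of flat projective models of its factors, however singular these models are.
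\end{thm}

In the range of dimensions considered in \cite{Dru18}, the product structure does extend for all large $p$.

\begin{thm}\label{thm:five}
Let $X$ be a smooth projective scheme over a complete discrete valuation ring of characteristic zero with algebraically closed residue field of characteristic $p\ge23$. Suppose that the fibres are geometrically connected of dimension at most five, with numerically trivial canonical class. Then, after a finite base change, some decomposition of the geometric generic fibre extends to a finite flat morphism
$$\sA\times\prod_{i\in I}\sY_i\times\prod_{j\in J}\sZ_j\longrightarrow X,$$
where $\sA$ is an abelian scheme and the other factors are flat and projective. The source is a torsor, under a finite flat subgroup scheme of $\sA$, over an \'etale cover of $X$.
\end{thm}

\begin{rem}
These results have the following limits. The factors in characteristic $p$ are of Calabi--Yau or symplectic type in the sense that they are reductions of such varieties; we make no claim about their Hodge numbers. Theorem \ref{thm:five} does not assert that the special fibres of the factors are normal. Finally, we do not know whether liftability is needed in Corollary \ref{cor:charp}\,(1). See Corollary \ref{cor:deformation} for a result which does not assume it, and Remark \ref{rem:BT} for a criterion which guarantees it.
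\end{rem}

The proof of Theorem \ref{thm:main} uses neither resolution of singularities nor the minimal model program in mixed characteristic. We show that the valuation defined by the special fibre is the tensor product of its restrictions to the factors. The homogeneous coordinate ring of the family is then a Segre product. Wild ramification is controlled by bend and break, which forces the conductor of the special fibre of the cover to vanish.

Several of these ideas have precedents. Our use of Abhyankar's theorem follows Matsusaka and Mumford (\cite{MM64}). In case (b), the statement on valuations is close to the product formula for essential skeleta of Brown and Mazzon (\cite{BMa19}). The splitting of a polarization along the factors is used in \cite[Section 4]{Dru18}, in a lemma attributed to Casagrande. Degenerations of products of stable varieties in characteristic zero are treated in \cite{BHPS13}.

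\medskip

Section \ref{sec:notation} collects the results that we quote. In Section \ref{sec:products} we specialize product structures, and in Section \ref{sec:covers} we specialize quasi-\'etale covers. Sections \ref{sec:wildI} and \ref{sec:wildII} deal with wild covers of uniruled fibres and contain the proofs of Theorems \ref{thm:sharp} and \ref{thm:five}. Theorem \ref{thm:main} and Corollary \ref{cor:charp} are proved in Section \ref{sec:proof}.

\section{Notation, conventions, and known results}\label{sec:notation}

\begin{say}[Global convention]
A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties which is \'etale in codimension one. An \emph{alteration} is a proper, surjective, generically finite morphism of integral schemes.

The letter $R$ always denotes a complete discrete valuation ring with algebraically closed residue field $k$, fraction field $K$ and uniformizer $\pi$. Every discrete valuation ring is dominated by such a ring.
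\end{say}

\begin{say}[Models]\label{say:models}
A \emph{model} is a normal, flat, projective $R$-scheme $X$ whose generic fibre $X_K$ is geometrically integral and geometrically normal.

By Serre's criterion, a flat $R$-scheme of finite type with normal generic fibre and reduced special fibre is normal. It is smooth over $R$ at the regular points of its special fibre. If $X$ is a model and $X_k$ is integral, then every divisor supported on $X_k$ is principal. In that case $mK_{X_K}\sim0$ implies $mK_{X/R}\sim0$.
\end{say}

\begin{say}[The factors]\label{say:factors}
Let $V$ be a projective variety of dimension at least two over an algebraically closed field of characteristic zero, with canonical singularities and $K_V\sim0$. It is \emph{Calabi--Yau} if no quasi-\'etale cover of $V$ carries a non-zero reflexive $q$-form with $0<q<\dim V$. It is \emph{irreducible symplectic} if it carries a reflexive $2$-form, non-degenerate on the smooth locus, whose pull-back generates the algebra of reflexive forms on every quasi-\'etale cover. In both cases $H^1(V,\sO_V)=0$ (see \cite{GKP16}).

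Over $\mathbb C$, the smooth locus of such a variety has finite fundamental group (\cite[Theorem 1.3]{FGSW26}). In Theorem \ref{thm:BB}, we may therefore replace the $Y_i$ and $Z_j$ by their universal quasi-\'etale covers. Every quasi-\'etale cover of the product then comes from an isogeny onto $A$, so the Galois closure of $f$ is again a decomposition. This statement and Theorem \ref{thm:BB} pass from $\mathbb C$ to any algebraically closed field of characteristic zero by the Lefschetz principle.
\end{say}

\begin{say}[Log canonical families]\label{say:lc}
In the setting of Theorem \ref{thm:main}, let $s\in S$ be a point such that $X_{\bar s}$ is normal. We say that $X$ is \emph{log canonical over $s$} if the pair $(X_R,X_k)$ is log canonical for every dominant morphism $\Spec R\to S$ sending the closed point to $s$. The canonical class of $X_K$ is torsion by Theorem \ref{thm:BB}, so $K_{X_R/R}$ is $\mathbb Q$-Cartier by \ref{say:models}.

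The condition holds if $X_{\bar s}$ is smooth. By inversion of adjunction, it also holds if $X_{\bar s}$ is klt in characteristic zero (see \cite[Section 2.1]{Kol23}), or strongly $F$-regular (\cite{MSTWW22}).
\end{say}

\begin{say}[Uniruled varieties]\label{say:uniruled}
Uniruledness is understood in the weak sense, allowing inseparable parametrizations. A variety which is generically finite and dominant over a non-uniruled variety is not uniruled. We also use the following theorems.
\begin{enumerate}
\item (\cite{Abh56}, \cite[Theorem VI.1.2]{Kol96}.) Let $O\subset O'$ be a local inclusion of local domains, essentially of finite type over $R$, with the same fraction field. Suppose that $O$ is regular of dimension at least two and that $O'$ is a discrete valuation ring. Then the residue field of $O'$ is ruled over that of $O$.
\item (\cite{MM86}, \cite[Theorem II.5.8]{Kol96}.) Let $V$ be a normal projective variety of dimension $n$ over an algebraically closed field. If $K_V\cdot H^{n-1}<0$ for some ample divisor $H$, then $V$ is uniruled.
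\item (\cite[Section IV.1]{Kol96}.) If the geometric generic fibre of a model is uniruled, then so is every component of its special fibre.
\end{enumerate}
\end{say}

\begin{say}[The reduced fibre theorem]\label{say:reduced}
Let $V\to S$ be a dominant morphism of finite type between integral noetherian schemes, with geometrically reduced generic fibre. Then there exist an alteration $S'\to S$ and a finite morphism $W\to V\times_SS'$, which is an isomorphism on generic fibres, such that $W\to S'$ is flat with geometrically reduced fibres. This is due to Bosch, L\"utkebohmert and Raynaud (\cite{BLR95}); see \cite[Theorem 3.5.5]{Tem10} for this formulation.
\end{say}

\section{Specialization of products}\label{sec:products}

In this section the characteristic of $K$ is arbitrary. We show that a product structure on the generic fibre extends to every model of the following kind.

\begin{defn}
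A model $W$ is \emph{admissible} if $W_k$ is integral and one of the following holds.
\begin{enumerate}
\item[(a)] The variety $W_k$ is not uniruled.
\item[(b)] The canonical class of $W_K$ is torsion and the pair $(W,W_k)$ is log canonical.
\end{enumerate}
\end{defn}

The special fibre of an admissible model cannot be contracted on a smooth $R$-scheme.

\begin{lemma}\label{lemma:no_contraction}
Let $W$ be an admissible model, and let $\eta$ be the generic point of $W_k$. Let $U$ be a smooth separated $R$-scheme of finite type whose generic fibre is identified with a dense open subset of $W_K$. If the induced birational map $\varphi\colon W\dashrightarrow U$ is defined at $\eta$, then it is a local isomorphism at $\eta$.
\end{lemma}

\begin{proof}
Set $\xi:=\varphi(\eta)$, and let $D$ be the component of $U_k$ containing $\xi$. It is enough to show that $\xi$ is the generic point of $D$. Indeed, $\sO_{U,\xi}\subseteq\sO_{W,\eta}$ are then discrete valuation rings of the same field, and hence equal.

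In case (a), this follows from \ref{say:uniruled}\,(1).

In case (b), choose $m\ge1$ and a rational relative $m$-canonical form $\theta$ whose divisor on $W$ is zero (see \ref{say:models}). It has no zeros or poles on $U_K$. Near $\xi$, its divisor on $U$ is therefore $bD$ for some integer $b$. Since $\pi$ vanishes to order one along $D$, the log discrepancy of $D$ with respect to $(W,W_k)$ is $b/m$. Hence $b\ge0$.

The scheme $W$ is smooth over $R$ at $\eta$. Let $a\ge0$ be the order along $W_k$ of the relative Jacobian determinant of $\varphi$. Computing the order of $\theta$ along $W_k$ through $\varphi$ gives $b+ma=0$. Thus $a=0$, so $\varphi$ is \'etale at $\eta$, and $\xi$ is the generic point of $D$.
\end{proof}

\begin{prop}\label{prop:product}
Let $W$ be an admissible model. Suppose that $W_K=V_1\times\cdots\times V_r$, where the $V_i$ are projective varieties over $K$ and $H^1(V_i,\sO_{V_i})=0$ for $i\ge2$. Then there are models $\sV_i$ of the $V_i$, with integral special fibres, such that the given decomposition extends to an isomorphism
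$$W\cong\sV_1\times_R\cdots\times_R\sV_r.$$
\end{prop}

\begin{proof}
Set $n:=\dim W_K$ and $n_i:=\dim V_i$. Let $v$ be the valuation of $K(W)$ defined by $W_k$, so that $v(\pi)=1$.\medskip
\noindent\textit{Step 1. The restrictions of $v$.}
Let $v_i$ be the restriction of $v$ to $K(V_i)$. It is a discrete valuation with uniformizer $\pi$. Denote its residue field by $k_i\subseteq k(W_k)$. Residual transcendence degree is at most transcendence degree, so
$$\operatorname{trdeg}_kk_i\le n_i\quad\text{and}\quad\operatorname{trdeg}_{k_i}k(W_k)\le n-n_i.$$
The left-hand sides add up to $n$, so both inequalities are equalities.

Choose a finitely generated $R$-subalgebra of $\sO_{v_i}$ with fraction field $K(V_i)$ which contains lifts of a transcendence basis of $k_i$. Let $U_i$ be the spectrum of its normalization. It is of finite type because $R$ is excellent. The special fibre of $U_i$ has dimension $n_i$, so the centre of $v_i$ is one of its generic points, and the local ring there is $\sO_{v_i}$. As $\pi$ is a uniformizer of $\sO_{v_i}$ and $k$ is perfect, $U_i$ is smooth over $R$ at this point. After shrinking $U_i$ around it, we may assume that $U_i$ is smooth over $R$, that its special fibre is integral, and that its generic fibre is an open subset of $V_i$.

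\medskip
\noindent\textit{Step 2. The valuation $v$ is a tensor product.}
The scheme $U:=U_1\times_R\cdots\times_RU_r$ is smooth over $R$. Its special fibre is integral since $k$ is algebraically closed. The map $W\dashrightarrow U$ is defined at the generic point of $W_k$, because each of its components is. By Lemma \ref{lemma:no_contraction}, it identifies $k(W_k)$ with $k(U_k)$. In particular,
\begin{equation}\label{eq:disjoint}
k_1\otimes_k\cdots\otimes_kk_r\longrightarrow k(W_k)\quad\text{is injective.}
\end{equation}

\medskip
\noindent\textit{Step 3. The coordinate ring is a Segre product.}
Choose an ample line bundle $L$ on $W$ such that the $R$-algebra $B:=\bigoplus_{m\ge0}H^0(W,L^m)$ is generated in degree one. By Hensel's lemma $W(R)\ne\emptyset$, so each $V_i$ has a rational point. The vanishing hypothesis then gives $\operatorname{Pic}(W_K)=\prod_i\operatorname{Pic}(V_i)$. Hence $L_K\cong\sO(D)$, where $D=\sum_i\operatorname{pr}_i^*D_i$ for some ample Cartier divisors $D_i$ on the $V_i$.

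Vertical divisors on $W$ are principal, so $L$ is the sheaf associated with the closure of $D$. Since $W$ is normal, we obtain
$$B_m=\{g\in H^0(W_K,\sO(mD))\mid v(g)\ge0\}\subset K(W).$$
Define graded $R$-algebras $B_i=\bigoplus_mB_{i,m}$ by
$$B_{i,m}:=\{g\in H^0(V_i,\sO(mD_i))\mid v_i(g)\ge0\}\subset K(V_i).$$
As $K$ is complete, $B_{i,m}$ is a lattice in $H^0(V_i,\sO(mD_i))$. By the K\"unneth formula, the multiplication map
\begin{equation}\label{eq:segre}
B_{1,m}\otimes_R\cdots\otimes_RB_{r,m}\longrightarrow B_m
\end{equation}
is a map between free $R$-modules of the same rank. The space $B_{i,m}/\pi B_{i,m}$ embeds in $k_i$, so \eqref{eq:segre} is injective modulo $\pi$ by \eqref{eq:disjoint}. It is therefore an isomorphism. In other words, $B$ is the Segre product of the $B_i$.

\medskip
\noindent\textit{Step 4. Finite generation.}
Since $B$ is generated in degree one, the tensor product of the maps $\operatorname{Sym}^mB_{i,1}\to B_{i,m}$ is surjective. A tensor product of linear maps with non-zero targets is surjective only if each of them is. Applying this modulo $\pi$, we see that each $B_i$ is generated in degree one.

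Thus $\sV_i:=\Proj B_i$ is flat and projective over $R$ with generic fibre $V_i$, and $W=\Proj B\cong\prod_i\sV_i$. The ring $B_i/\pi B_i$ embeds in a polynomial ring over $k_i$. So the special fibre of $\sV_i$ is integral, and $\sV_i$ is normal by \ref{say:models}.
\end{proof}

Next, we identify the model of an abelian factor.

\begin{lemma}\label{lemma:abelian}
In the setting of Proposition \ref{prop:product}, suppose that $V_1$ is an abelian variety and that $W_k$ is regular in codimension one. Then $\sV_1$ is an abelian scheme.
\end{lemma}

\begin{proof}
Let $\sN$ be the N\'eron model of $V_1$, and let $\sV_i^\circ\subseteq\sV_i$ be the smooth locus of $\sV_i$ over $R$. The N\'eron mapping property gives a birational morphism $\psi\colon\sV_1^\circ\to\sN$. Lemma \ref{lemma:no_contraction}, applied to $U=\sN\times\prod_{i\ge2}\sV_i^\circ$, shows that $\psi$ is a local isomorphism at the generic point of the special fibre. Its Jacobian determinant then vanishes along no divisor. So $\psi$ is \'etale and birational, and hence an open immersion.

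Let $M$ be the special fibre of $\sV_1^\circ$. Its complement in the projective variety $(\sV_1)_k$ has codimension at least two. Two general points of $M$ therefore lie on an irreducible complete curve contained in $M$. In a commutative algebraic group, the differences of points of such a curve generate an abelian subvariety. It follows that $\psi(M)$ lies in one coset of the largest abelian subvariety of $\sN_k$. Since $\psi(M)$ is open in $\sN_k$, the identity component of $\sN_k$ is an abelian variety. Thus $\sN$ is an abelian scheme by \cite[7.4, Theorem 5]{BLR90}.

The normal projective $R$-schemes $\sV_1$ and $\sN$ are now isomorphic in codimension one. An ample line bundle on $\sV_1$ corresponds to a line bundle on the regular scheme $\sN$ with the same section ring. The latter is ample on the generic fibre, and so it is ample on the abelian scheme $\sN$. Taking $\Proj$ gives $\sV_1\cong\sN$.
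\end{proof}

The following consequence is not used later. It applies to families over $\mathbb F_p$ as well.

\begin{cor}\label{cor:deformation}
Let $X\to S$ be a smooth projective morphism to a connected noetherian scheme. Suppose that every geometric fibre $X_t$ is connected, with $K_{X_t}\equiv0$ and $H^1(X_t,\sO_{X_t})=0$. If one geometric fibre is a product of varieties of dimensions $n_1,\dots,n_r$, then so is every geometric fibre.
\end{cor}

\begin{proof}
The property does not change under extension of algebraically closed fields, and any two points of $S$ are joined by a chain of specializations and generizations. So we may assume that $S=\Spec R$.

The canonical class of $X_K$ is torsion because $H^1(X_K,\sO_{X_K})=0$. Hence $X$ is admissible, and remains so after any finite extension of $R$. If $X_{\bar K}$ is a product, then so is $X_k$ by Proposition \ref{prop:product}.

Conversely, suppose that $X_k=\prod_iV_i$. By the K\"unneth formula, the natural map
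$$\bigoplus_iH^q(V_i,T_{V_i})\to H^q(X_k,T_{X_k})$$
is bijective for $q=1$ and injective for $q=2$. The morphism $\prod_i\operatorname{Def}(V_i)\to\operatorname{Def}(X_k)$ of deformation functors is thus smooth, and the formal completion of $X$ is a product. The choice of a section embeds each factor in this completion. We conclude by Grothendieck's existence theorem.
\end{proof}

\section{Specialization of quasi-\'etale covers}\label{sec:covers}

From now on, $K$ has characteristic zero. The special fibre of a wildly ramified cover can be reducible, or singular along a divisor. The next result shows that this does not happen under the hypotheses of Theorem \ref{thm:main}.

\begin{prop}\label{prop:cover}
Let $f\colon W\to X$ be a finite morphism of models, with $X_k$ integral and $W_k$ reduced. Suppose that $f_K$ is a Galois quasi-\'etale cover with group $G$, and that $K_{W_K}\sim0$. Assume one of the following.
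\begin{enumerate}
\item[(a)] The variety $X_k$ is not uniruled.
\item[(b)] The order of $G$ is invertible in $k$, the variety $X_k$ is normal, and $(X,X_k)$ is log canonical.
\end{enumerate}
Then $W$ is admissible and $W_k$ is regular in codimension one. Over the smooth locus of $X_k$, the morphism $f_k$ is a purely inseparable morphism followed by an \'etale cover, and it is \'etale if $|G|$ is invertible in $k$.
\end{prop}

\begin{proof}
Set $n:=\dim X_K$; we may assume $n\ge1$. By normality, $G$ acts on $W$ with quotient $X$. In particular, it permutes the components of $W_k$ transitively.

\medskip
\noindent\textit{Step 1. Inertia.}
Let $V$ be a component of $W_k$, and let $G_V\subseteq G$ be its inertia group. Since $W_k$ is reduced, the ramification index along $V$ is one. So $|G_V|$ is the inseparable degree of $k(V)$ over $k(X_k)$.

If $|G|$ is invertible in $k$, it follows that $G_V$ is trivial and that $f$ is \'etale in codimension one. By purity of the branch locus, $f$ is then \'etale over the regular locus of $X$. This locus contains the smooth locus of $X_k$.

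\medskip
\noindent\textit{Step 2. The scheme $W_k$ is regular in codimension one.}
In case (b), this follows from Step 1. Suppose that we are in case (a).

Let $\theta$ be a generator of $\omega_{W_K}$. The group $G$ multiplies $\theta$ by roots of unity, so $\theta$ has the same order along all components of $W_k$. After multiplying it by a power of $\pi$, we may assume that its divisor on $W$ is zero.

Let $W^\circ\subseteq W$ be the Cohen--Macaulay locus. Since $W$ is normal, its complement has codimension at least three in $W$, and meets $W_k$ in codimension at least two. The relative dualizing sheaf of $W^\circ$ is reflexive, so it is generated by $\theta$. Its formation commutes with base change. Hence the dualizing sheaf of $W^\circ_k$ is trivial.

Let $\nu\colon\widetilde W_k\to W_k$ be the normalization. Over $W_k^\circ$, duality for finite morphisms gives
$$\nu_*\omega_{\widetilde W_k}\cong\mathscr{H}om\big(\nu_*\sO_{\widetilde W_k},\sO_{W_k}\big),$$
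and the right-hand side is the conductor ideal. Therefore $K_{\widetilde W_k}\sim-C$, where $C\ge0$ is the divisorial part of the conductor.

Each component of $\widetilde W_k$ is finite and surjective over $X_k$, so it is not uniruled. By \ref{say:uniruled}\,(2), we have $C\cdot H^{n-1}\le0$ for every ample divisor $H$ on $\widetilde W_k$. Thus $C=0$. This means that $\nu$ is an isomorphism in codimension one.

\medskip
\noindent\textit{Step 3. The scheme $W_k$ is irreducible.}
Choose $n-1$ very ample divisors on $W$ which are general on both fibres. This is possible because the $R$-points of a linear system with a given reduction are Zariski dense in its generic fibre. Let $\Gamma$ be their intersection.

By Bertini's theorem and Step 2, $\Gamma_K$ is a geometrically connected smooth curve, and $\Gamma_k$ is a smooth curve contained in the smooth locus of $W_k$. So $\Gamma$ is smooth and projective over $R$, and $\Gamma_k$ is connected. Distinct components of $W_k$ do not meet in the smooth locus, so $\Gamma_k$ meets only one of them. But it meets all of them by ampleness. Hence $W_k$ is irreducible.

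\medskip
\noindent\textit{Step 4. Conclusion.}
In case (a), $W_k$ is not uniruled. In case (b), $f$ is Galois of invertible degree and $K_W+W_k=f^*(K_X+X_k)$ by Step 1. So $(W,W_k)$ is log canonical by \cite[Corollary 2.43]{Kol13}. In both cases $W$ is admissible.

By Step 3, there is a single inertia group $G_V$, and it is normal in $G$. The morphism $X':=W/G_V\to X$ is \'etale in codimension one, and hence \'etale over the regular locus of $X$. The extension $k(W_k)/k(X'_k)$ is purely inseparable. This proves the last assertion.
\end{proof}

\section{Wild covers of uniruled fibres, I: counterexamples}\label{sec:wildI}

In this section $k$ has characteristic $p$, and $\sE$ is an elliptic curve over $R$ with ordinary reduction. Thus $\mu_p\subset\sE$.

\begin{say}[Diagonal quotients]\label{say:igusa}
We use a classical construction going back to Igusa. Let $\sG\cong\mu_p^r$ act on a flat projective $R$-scheme $\sM$, and embed $\sG$ in $\sE^r$. The diagonal action on $\sM\times\sE^r$ is free. So
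$$X:=(\sM\times\sE^r)/\sG$$
is flat and projective over $R$, and its formation commutes with base change.

Fix any basis of the character group of $\sG$. The torsor $\sE_k^r\to\sE_k^r/\sG_k$ is locally given by equations $u_i^p=a_i$, where the $a_i$ are units. Its total space is smooth, so the $da_i$ are linearly independent at every point. The $a_i$ are therefore \'etale coordinates on $\sE_k^r/\sG_k$. Hence $X_k$ is \'etale locally isomorphic to $(\sM_k\times\mathbb G_m^r)/\sG_k$.
\end{say}

For $p\le3$, we lift quasi-hyperelliptic surfaces of Bombieri and Mumford (\cite{BMu76}).

\begin{exmp}\label{exmp:small}
Let $\sM\subset\mathbb P^2_R$ be the cubic
$$y^2z=x^3+z^3\quad\text{if }p=2,\qquad\qquad y^3=xz(x-z)\quad\text{if }p=3.$$
Let $\mu_p$ act by scaling $y$, and form $X$ as in \ref{say:igusa}. \'Etale locally, $X_k$ is the hypersurface $ay^2z=x^3+z^3$, respectively $ay^3=xz(x-z)$, in $\mathbb G_m\times\mathbb P^2$. Both are smooth by the Jacobian criterion. So $X$ is smooth over $R$, and its geometric generic fibre is a bielliptic surface. The source of any decomposition of $X_{\bar K}$ is an abelian surface.

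The curve $\sM_k$ is purely inseparable over $\mathbb P^1$, so $X_k$ contains rational curves. Rational curves lift through \'etale covers and through finite purely inseparable morphisms. Hence no \'etale cover of $X_k$ is the image of an abelian surface under a finite purely inseparable morphism. The conclusion of Theorem \ref{thm:main} fails.
\end{exmp}

In the next example, two Calabi--Yau factors merge modulo $p$. The change of variables is the usual one which degenerates a Kummer equation to an Artin--Schreier equation (see \cite{SOS89}).

\begin{exmp}\label{exmp:fermat}
Let $p\ge5$, and suppose that $R$ contains an element $\lambda$ with $\lambda^{p-1}=-p$. Set
$$\sY:=\{z_1^p+\cdots+z_p^p=0\}\subset\mathbb P_R^{p-1}\quad\text{and}\quad\sG:=\mu_p^{\,p}/\mu_p\cong\mu_p^{\,p-1},$$
where $\sG$ acts by scaling the coordinates. The variety $Y:=\sY_{\bar K}$ is a simply connected Calabi--Yau manifold of dimension $p-2$.

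Let $\sO_{\sY}(-1)\subset\sO_{\sY}^{\oplus p}$ be the tautological subbundle, and consider the locally free subsheaf
$$\mathscr F:=\sO_{\sY}(-1)+\lambda\,\sO_{\sY}^{\oplus p}\subset\sO_{\sY}^{\oplus p}.$$
The group scheme $\sG$ acts on the bundle $\mathbb P$ of lines in $\mathscr F$. The generic fibre of $\mathbb P$ is $\sY_K\times\mathbb P^{p-1}_K$, with the diagonal action. Denote by $y_1,\dots,y_p$ the coordinates on $\sO_{\sY}^{\oplus p}$.

Over the chart $z_1=1$, the sheaf $\mathscr F$ has basis $z,\lambda e_2,\dots,\lambda e_p$. The corresponding coordinates $w_0,w_2,\dots,w_p$ satisfy
$$y_1=w_0\quad\text{and}\quad y_i=w_0z_i+\lambda w_i\quad(2\le i\le p).$$
We have $\sum_iz_i^p=0$ and $p\lambda=-\lambda^p$. Moreover, $\binom pj\lambda^j$ is divisible by $\lambda^{p+1}$ for $1<j<p$. It follows that $\lambda^{-p}\sum_iy_i^p$ is a regular form on $\mathscr F$, with reduction
$$\sum_{i=2}^p\big(w_i^p-w_0^{p-1}z_i^{p-1}w_i\big).$$
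The other charts are analogous. This form is non-zero on every fibre of $\mathbb P\to\sY$. It therefore defines a $\sG$-invariant hypersurface $\sM\subset\mathbb P$ which is flat over $\sY$, and hence over $R$.

Form $X$ as in \ref{say:igusa}, with $r=p-1$. Then $X_{\bar K}$ has dimension $3p-5$, and
\begin{equation}\label{eq:fermat}
Y\times Y\times\sE_{\bar K}^{p-1}\longrightarrow X_{\bar K}
\end{equation}
is an \'etale Galois decomposition.
\end{exmp}

\begin{claim}\label{claim:smooth}
The scheme $X$ in Example \ref{exmp:fermat} is smooth over $R$.
\end{claim}

\begin{proof}
It is enough to work over the chart $z_1=1$. There, the factor of $\sG\cong\prod_{i=2}^p\mu_p$ with index $i$ scales $z_i$ and $w_i$ and fixes the other coordinates. In the notation of \ref{say:igusa}, replace $z_i$ and $w_i$ by the invariants $z_i/u_i$ and $w_i/u_i$. \'Etale locally, $X_k$ is then the subscheme of $\mathbb G_m^{p-1}\times\mathbb A^{p-1}\times\mathbb P^{p-1}$ defined by
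$$P:=1+\sum_{i=2}^pa_iz_i^p=0\quad\text{and}\quad Q:=\sum_{i=2}^pa_i\big(w_i^p-w_0^{p-1}z_i^{p-1}w_i\big)=0.$$

Consider a closed point of this subscheme. Some $z_l$ is non-zero there, so $dP=\sum_iz_i^p\,da_i\ne0$.

If $w_0\ne0$, then $dQ$ has a non-zero coefficient on $dw_l$, and is independent of $dP$.

If $w_0=0$, then $dQ=\sum_iw_i^p\,da_i$. Suppose that $dQ=c\,dP$, that is, $w_i^p=cz_i^p$ for all $i\ge2$. Then $0=Q=c\sum_ia_iz_i^p=-c$. So all the homogeneous coordinates $w_i$ vanish, which is absurd.

Thus $X_k$ is smooth, and so is the flat projective $R$-scheme $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The case $p\le3$ is Example \ref{exmp:small}. For $p\ge5$, let $X$ be as in Example \ref{exmp:fermat}. By Claim \ref{claim:smooth}, $X_k$ is smooth and connected. In both examples $K_{X/R}$ is torsion by \ref{say:models}.

The $\sG$-invariant functions
$$g_1:=(z_2/z_1)^p\quad\text{and}\quad g_2:=(y_2/y_1)^p$$
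descend to rational functions on $X$. They come from the first and the second copy of $Y$ in \eqref{eq:fermat}, respectively. On the chart $z_1=1$, we have $g_2=(z_2+\lambda w_2/w_0)^p$. Hence $g_1$ and $g_2$ are regular at the generic point of $X_k$ and have the same reduction $\bar g$. In the coordinates of Claim \ref{claim:smooth}, $\bar g=a_2z_2^p$, which is not constant.

Every decomposition of the smooth variety $X_{\bar K}$ is \'etale. By the uniqueness statement in \cite{Bea83a}, it has exactly two non-abelian factors, and these correspond to the two copies of $Y$. So $g_1$ and $g_2$ come from distinct factors of any decomposition.

Suppose that, after a finite extension of $R$, a decomposition extends to a finite morphism $\sV_0\times\sV_1\times\sV_2\to X$, where the $\sV_i$ are flat and projective, and $g_i$ comes from $\sV_i$ for $i=1,2$. By \ref{say:reduced}, we may assume that the $\sV_i$ have reduced special fibres. Choose a component $D_i$ of each. The variety $D_0\times D_1\times D_2$ is finite over $X_k$ of the same dimension, so it dominates $X_k$. In its function field, $\bar g$ belongs to $k(D_1)\cap k(D_2)=k$. This is a contradiction.
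\end{proof}

\section{Wild covers of uniruled fibres, II: dimension at most five}\label{sec:wildII}

We first show that a wild group which acts faithfully by translations on an abelian factor does not obstruct the product structure.

\begin{lemma}\label{lemma:translations}
Let $X$ be a model which is smooth over $R$. Suppose that $X_K=(A\times V)/P$, where $A$ is an abelian variety, $V$ is a smooth projective variety with $K_V\sim0$, and $P\subset A(K)$ is a finite subgroup which acts diagonally, by translations on $A$. Then $A$ extends to an abelian scheme $\sA$, and $V$ extends to a flat projective $R$-scheme $\sV$, in such a way that the quotient map extends to a torsor $\sA\times\sV\to X$ under the closure of $P$ in $\sA$.
\end{lemma}

\begin{proof}
Set $B:=A/P$. For $\ell$ invertible in $k$, the Galois module $H^1(B_{\bar K},\mathbb Q_\ell)$ embeds in $H^1(X_{\bar K},\mathbb Q_\ell)$, and so it is unramified. By the criterion of N\'eron, Ogg and Shafarevich, $A\to B$ extends to an isogeny $\sA\to\sB$ of abelian schemes. Its kernel is the closure of $P$. By the N\'eron mapping property, $X_K\to B$ extends to a morphism $\alpha\colon X\to\sB$.

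We claim that the action of $A$ on $X_K$ extends to an action of $\sA$ on $X$. Let $R'$ be a complete discrete valuation ring with algebraically closed residue field which dominates the local ring of $\sA$ at the generic point of $\sA_k$. The tautological point of $A$ defines an automorphism $\tau$ of the generic fibre of $X_{R'}$. The model $X_{R'}$ is smooth and admissible, so Lemma \ref{lemma:no_contraction} shows that $\tau$ and $\tau^{-1}$ are isomorphisms in codimension one.

Let $L$ be an ample line bundle on $X_{R'}$. Its transform under $\tau$ is a line bundle, since $X_{R'}$ is regular. This transform is algebraically equivalent to $L$ on the generic fibre, so it is numerically equivalent to $L$ on the special fibre. It is therefore ample, and $\tau$ is an automorphism of $X_{R'}$.

Consequently, the homomorphism from $A$ to the automorphism scheme $\operatorname{Aut}_{X/R}$ extends over an open subset of $\sA$ which meets $\sA_k$. The translates of this open subset by its own $R$-points cover $\sA$. The claim follows.

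The morphism $\alpha$ is $\sA$-equivariant. Setting $\sV:=\alpha^{-1}(0)$, we obtain $\sA\times\sV\cong\sA\times_{\sB}X$. This is a torsor over $X$ under the kernel of $\sA\to\sB$. In particular it is flat over $R$, and hence so is $\sV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
We freely replace the base ring $R$ by finite extensions. By Grothendieck's specialization theorem (\cite[Expos\'e X]{SGA1}), an \'etale Galois cover of $X_{\bar K}$ of degree prime to $p$ extends to an \'etale cover of $X$, which is an admissible model. If $X_{\bar K}$ has a Galois decomposition of degree prime to $p$, the theorem thus follows from Proposition \ref{prop:product} and Lemma \ref{lemma:abelian}.

By \cite{Bea83a,Bea83b}, we can write $X_{\bar K}=(A\times V)/G$. Here $V$ is a product of simply connected Calabi--Yau and irreducible symplectic manifolds, and $G$ acts freely and diagonally, permuting the factors of $V$. After replacing $A$ by an isogenous variety, we may assume that no non-trivial element of $G$ acts both trivially on $V$ and by a translation on $A$. Recall that an automorphism of prime order of a K3 surface in characteristic zero has order at most $19$ (\cite{Nik79}). An element of prime order of $\operatorname{GL}_N(\mathbb Z)$ has order at most $N+1$.

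\medskip
\noindent\textit{Case 1: $V$ is a product of at most two K3 surfaces, possibly a point.}
The group $G$ embeds in $\operatorname{GL}_{10}(\mathbb Z)\times\operatorname{Aut}(V)$, so its order is prime to $p$.

\medskip
\noindent\textit{Case 2: $V$ is the product of a K3 surface and a Calabi--Yau threefold $Y$.}
Then $A$ is a point. The subgroup $H\subseteq G$ acting trivially on the surface acts freely on $Y$. By the holomorphic Lefschetz formula, a fixed-point free automorphism of a Calabi--Yau manifold of odd dimension preserves the volume form. So $Y/H$ is Calabi--Yau. We obtain a Galois decomposition with group $G/H$, whose order is prime to $p$.

\medskip
\noindent\textit{Case 3: $V$ has a single factor, of dimension at least three.}
The subgroup $H\subseteq G$ acting trivially on $A$ acts freely on $V$. If $\dim V$ is odd, we replace $V$ by $V/H$ as in Case 2, and so assume that $H$ is trivial. If $\dim V=4$, then $|H|$ divides $\chi(V,\sO_V)\in\{2,3\}$.

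Let $G_1\subseteq G$ be the normal subgroup acting on $A$ by translations. Its index is prime to $p$. Since $G_1/H$ is abelian and $|H|\le3$, the group $G_1$ has a unique Sylow $p$-subgroup $P$. Thus $P$ is normal in $G$, has index prime to $p$, and embeds in $A$. The cover $(A\times V)/P\to X_{\bar K}$ extends to an \'etale cover of $X$, to which we apply Lemma \ref{lemma:translations}.

\medskip
These three cases are exhaustive in dimension at most five.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to pass from discrete valuation rings to a general base.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypotheses are preserved when $S$ is replaced by an alteration. We do so several times without changing notation. Write $V_1=A$, and let $V_2,\dots,V_r$ be the other factors of the source of $f$.

\medskip
\noindent\textit{Step 1. A flat model of the cover.}
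We may assume that the $V_i$, the morphism $f$ and its deck transformations are defined over $F$, and that each $V_i$ has a rational point $e_i$. We take $e_1=0$.

The normalization of $X$ in the function field of $\prod_iV_i$ is finite over $X$, since $S$ is excellent. Applying \ref{say:reduced} to it, we may assume that $f$ extends to a finite morphism $W\to X$, where $W$ is flat over $S$ with geometrically reduced fibres.

The point $e=(e_1,\dots,e_r)$ identifies each $V_i$ with a slice of $W_F$. Since $W$ and the components of its Hilbert scheme are proper over $S$, we may also assume that $e$ extends to a section of $W$, and that the closure $\sV_i\subseteq W$ of each slice is flat over $S$.

\medskip
\noindent\textit{Step 2. Base change to a discrete valuation ring.}
Let $\Spec R\to S$ be a dominant morphism. By \ref{say:models}, $W_R$ and $X_R$ are models, and $W_R\to X_R$ satisfies the hypotheses of Proposition \ref{prop:cover}. So $W_R$ is admissible, and $W_k$ is regular in codimension one.

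By Proposition \ref{prop:product} and Lemma \ref{lemma:abelian}, $W_R$ is a product of models of the $(V_i)_K$, the first of which is an abelian scheme. The slices of this product through the section $e$ are flat closed subschemes with the same generic fibres as the $(\sV_i)_R$, so they coincide with them. Hence the isomorphism $W_F\cong\prod_iV_i$ extends to
$$W_R\cong\prod_i(\sV_i)_R.$$

\medskip
\noindent\textit{Step 3. Extension over the base.}
The scheme $\operatorname{Isom}_S(W,\prod_i\sV_i)$ is a disjoint union of separated $S$-schemes of finite type. Let $S'$ be the closure, with its reduced structure, of the $F$-point given by the decomposition of $W_F$. Then $S'\to S$ is birational, separated and of finite type.

Let $O$ be a discrete valuation ring of $F$ with a centre on $S$, and choose $R$ dominating $O$. By Step 2, the generic point of $S'$ extends to an $R$-point. Since $R\cap F=O$, it extends to an $O$-point. By the valuative criterion, $S'\to S$ is proper. Over $S'$, we have $W\cong\prod_i\sV_i$ by construction.

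\medskip
\noindent\textit{Step 4. The fibres.}
The assertions on the generic fibre are clear. Every other point of $S'$ is the image of the closed point under a dominant morphism $\Spec R\to S'$.

By Step 2, every geometric fibre of $\sV_1$ is an abelian variety. So $\sV_1$ is smooth and projective with a section, and it is an abelian scheme by \cite[Theorem 6.14]{MFK94}. The geometric fibres of the other $\sV_i$ are integral and smooth in codimension one, because those of $W$ are. By \ref{say:models}, the relative canonical class of $(\sV_i)_R$ is trivial. Restricting it to the smooth locus of the special fibre proves (1). Assertion (2) is the last statement of Proposition \ref{prop:cover}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:charp}]
Let $\mathscr X$ be a lift of $X$. We may assume that its base ring $R$ is complete. Normality and nefness pass from the special fibre to the geometric generic fibre. So $\mathscr X_{\bar K}$ is a normal variety with numerically trivial canonical class.

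Suppose that $X$ is not uniruled. By \ref{say:uniruled}\,(3), neither is $\mathscr X_{\bar K}$. The canonical class of a resolution of $\mathscr X_{\bar K}$ is then pseudo-effective by \cite{BDPP13}, and it is numerically equivalent to the discrepancy divisor. A pseudo-effective exceptional divisor is effective, so $\mathscr X_{\bar K}$ has canonical singularities. Theorem \ref{thm:main} now applies with $S=\Spec R$. Take the special fibre of the resulting cover and normalize its factors. Let $X'$ be the normalization of $X$ in the separable closure of $k(X)$ inside the function field of the product. Then (1) follows from assertions (1) and (2) of the theorem.

In case (2), $\mathscr X$ is smooth and condition (b) holds. The cover given by Theorem \ref{thm:main} is \'etale, so all of its factors are smooth.
\end{proof}

\begin{rem}\label{rem:BT}
Liftability can be checked cohomologically in the smooth case. Let $X$ be a smooth projective variety with $\omega_X\cong\sO_X$ over an algebraically closed field of characteristic $p$. Suppose that its Hodge--de Rham spectral sequence degenerates and that its crystalline cohomology is torsion-free. By a theorem of Brantner and Taelman (\cite{BT24}), the mixed characteristic deformations of $X$ are unobstructed. If moreover cup product with the class of an ample line bundle $L$ maps $H^1(X,T_X)$ onto $H^2(X,\sO_X)$, then the pair $(X,L)$ is unobstructed as well. Hence $X$ is liftable, and Corollary \ref{cor:charp} applies to it.
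\end{rem}

\begin{thebibliography}{MSTWW22}

\bibitem[Abh56]{Abh56} S.~Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78} (1956).

\bibitem[BGL22]{BGL22} B.~Bakker, H.~Guenancia and C.~Lehn, \emph{Algebraic approximation and the decomposition theorem for K\"ahler Calabi--Yau varieties}, Invent. Math. \textbf{228} (2022).

\bibitem[Bea83a]{Bea83a} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983).

\bibitem[Bea83b]{Bea83b} A.~Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, in Classification of algebraic and analytic manifolds, Progr. Math. \textbf{39}, Birkh\"auser, 1983.

\bibitem[BHPS13]{BHPS13} B.~Bhatt, W.~Ho, Zs.~Patakfalvi and C.~Schnell, \emph{Moduli of products of stable varieties}, Compos. Math. \textbf{149} (2013).

\bibitem[BMu76]{BMu76} E.~Bombieri and D.~Mumford, \emph{Enriques' classification of surfaces in char. $p$, III}, Invent. Math. \textbf{35} (1976).

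\bibitem[BLR90]{BLR90} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[BLR95]{BLR95} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{Formal and rigid geometry IV. The reduced fibre theorem}, Invent. Math. \textbf{119} (1995).

\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013).

\bibitem[BT24]{BT24} L.~Brantner and L.~Taelman, \emph{Deformations and lifts of Calabi--Yau varieties in characteristic $p$}, preprint, 2024.

\bibitem[BMa19]{BMa19} M.~Brown and E.~Mazzon, \emph{The essential skeleton of a product of degenerations}, Compos. Math. \textbf{155} (2019).

\bibitem[Dru18]{Dru18} S.~Druel, \emph{A decomposition theorem for singular spaces with trivial canonical class of dimension at most five}, Invent. Math. \textbf{211} (2018).

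\bibitem[FGSW26]{FGSW26} X.~Fu, B.~Guo, J.~Song and J.~Wang, \emph{Fundamental groups of Calabi--Yau spaces}, arXiv:2610.09269.

\bibitem[GGK19]{GGK19} D.~Greb, H.~Guenancia and S.~Kebekus, \emph{Klt varieties with trivial canonical class: holonomy, differential forms, and fundamental groups}, Geom. Topol. \textbf{23} (2019).

\bibitem[GKP16]{GKP16} D.~Greb, S.~Kebekus and T.~Peternell, \emph{Singular spaces with trivial canonical class}, Adv. Stud. Pure Math. \textbf{70} (2016).

\bibitem[HP19]{HP19} A.~H\"oring and T.~Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. \textbf{216} (2019).

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[Kol23]{Kol23} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.

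\bibitem[MSTWW22]{MSTWW22} L.~Ma, K.~Schwede, K.~Tucker, J.~Waldron and J.~Witaszek, \emph{An analogue of adjoint ideals and PLT singularities in mixed characteristic}, J. Algebraic Geom. \textbf{31} (2022).

\bibitem[MW21]{MW21} S.~Matsumura and J.~Wang, \emph{Structure theorem for projective klt pairs with nef anti-canonical divisor}, arXiv:2105.14308.

\bibitem[MM64]{MM64} T.~Matsusaka and D.~Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. \textbf{86} (1964).

\bibitem[MM86]{MM86} Y.~Miyaoka and S.~Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. \textbf{124} (1986).

\bibitem[MFK94]{MFK94} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem[Nik79]{Nik79} V.~V.~Nikulin, \emph{Finite groups of automorphisms of K\"ahlerian K3 surfaces}, Trudy Moskov. Mat. Obshch. \textbf{38} (1979).

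\bibitem[PZ19]{PZ19} Zs.~Patakfalvi and M.~Zdanowicz, \emph{On the Beauville--Bogomolov decomposition in characteristic $p\ge0$}, arXiv:1912.12742.

\bibitem[SOS89]{SOS89} T.~Sekiguchi, F.~Oort and N.~Suwa, \emph{On the deformation of Artin--Schreier to Kummer}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989).

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Tem10]{Tem10} M.~Temkin, \emph{Stable modification of relative curves}, J. Algebraic Geom. \textbf{19} (2010).

\end{thebibliography}

\end{document}
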